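\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\bf Colouring a signed graph with fewer colours than its maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2014, M\'a\v cajov\'a, Raspaud and \v Skoviera extended Brooks' theorem to signed graphs. We show that one more colour can be saved: every simple signed graph of maximum degree $\Delta\ge13$ with no balanced complete subgraph on $\Delta$ vertices has chromatic number at most $\Delta-1$. This is a signed version of the recently proved Borodin--Kostochka conjecture. Previously the bound was known for $\Delta\ge3\cdot10^9$, and with unbalanced complete subgraphs excluded as well. The statement is false for $\Delta=8$, and the cases $9\le\Delta\le12$ remain open.
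\end{abstract}

\section{Introduction}

This paper deals with the relation between the chromatic number of a signed graph and its maximum degree. Every edge $e$ of a signed graph $G$ carries a sign $\sigma(e)=\pm1$. Following Zaslavsky \cite{Zas}, a \emph{colouring} of $G$ is an integer function $\phi$ with $\phi(u)\ne\sigma(uv)\phi(v)$ for all edges $uv$. It is an \emph{$n$-colouring} if its values lie in $M_n$, where $M_{2r}=\{\pm1,\dots,\pm r\}$ and $M_{2r+1}=M_{2r}\cup\{0\}$. The least possible $n$ is the \emph{chromatic number} $\chi(G)$ of M\'a\v cajov\'a, Raspaud and \v Skoviera \cite{MRS}. \emph{Switching} at a vertex negates its colour and the signs of its edges, and a signed graph is \emph{balanced} if it can be switched to an all-positive one. We write $\omega_b(G)$ for the largest order of a balanced complete subgraph.

The main theorem of \cite{MRS} says that a connected simple signed graph satisfies $\chi\le\Delta$ unless it is a balanced complete graph, a balanced odd circuit, or an unbalanced even circuit. It has since been extended to list colourings \cite{SS}, correspondence colourings \cite{KO} and circular colourings \cite{Zhou}. These extensions do not go below $\Delta$ colours.

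For unsigned graphs, Borodin and Kostochka \cite{BK} conjectured that $\Delta-1$ colours suffice if $\Delta\ge9$ and $K_\Delta$ is excluded. Reed \cite{Reed} proved this for $\Delta\ge10^{14}$. The full conjecture was proved in December 2026 by Wang \cite{Wang} and, independently, by Rabern and Vlessis \cite{RV}. This settles the question for balanced signed graphs. For arbitrary signatures, the best result we know of comes from the theorem of Dvo\v r\'ak, Kang and Mik\v san\'ik \cite{DKM} on correspondence colouring. It gives $\chi\le\Delta-1$ when $\Delta\ge3\cdot10^9$ and the underlying graph contains no $K_\Delta$.

The aim of this paper is to prove that
$$\chi(G)\le\max\{\Delta(G)-1,\ \omega_b(G)\}$$
for every simple signed graph with $\Delta(G)\ge13$. In this range, therefore, $\chi(G)\ge\Delta(G)$ holds precisely when $G$ contains a balanced complete graph of order $\Delta(G)$. The natural range would be $\Delta\ge9$, and we do not reach it.

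We do not use the unsigned theorem, but we owe much to its proofs. The cost function, the exchange of vacancies, the count of shared vertices, and the freezing of adjacent vertices in Sections~\ref{sec:states} and~\ref{sec:13} are adapted from \cite{RV,Wang}. Those papers also use the density bound of Kostochka and Yancey, and they contain unsigned versions of our lemmas on cliques. Colouring the positive edges of a well-chosen switching is also the approach of \cite{Zhou}. The new parts are the signed lemmas on cliques, which avoid vertex identifications as these can create parallel edges, and the final argument, which is a second round of freezing followed by discharging.

Section~\ref{sec:basic} collects our tools. In Section~\ref{sec:main} we state the theorem, describe the large cliques of a smallest counterexample, and reduce the proof to $\Delta=13$. In Section~\ref{sec:states} we study switchings with few positive edges, and in Section~\ref{sec:13} we complete the proof.

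\section{Basic tools}\label{sec:basic}

All signed graphs are finite and simple. The \emph{double cover} $\Gamma$ of $G$ is the unsigned graph on $V(G)\times\{\pm1\}$ in which $(u,s)$ and $(v,t)$ are adjacent if $uv$ is an edge of sign $st$. The two \emph{lifts} of a vertex are \emph{antipodes}. We write $\bar x$ for the antipode of $x$, and $\bar S=\{\bar x:x\in S\}$. Since $G$ is simple, no closed neighbourhood in $\Gamma$ contains two antipodes. The cliques of $\Gamma$ are the lifts of the balanced complete subgraphs of $G$.

A colouring of $G$ is the same as a proper colouring of $\Gamma$ with $\phi(\bar x)=-\phi(x)$. When we delete a vertex of $\Gamma$ from $G$, we mean its image in $G$. We identify vertex sets with the subgraphs they induce, and $d_Y(x)$ is the number of neighbours of $x$ in $Y$.

\begin{proposition}\label{prop:half}
If $X\subseteq V(\Gamma)$ contains one lift of each vertex and is $r$-colourable as an unsigned graph, then $\chi(G)\le2r$.
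\end{proposition}

\begin{proof}
Colour $X$ with $1,\dots,r$ and give $\bar X$ the opposite colours.
\end{proof}

We need three groups of results on unsigned graphs. A graph is \emph{critical} if all its proper subgraphs have smaller chromatic number.

\begin{theorem}\label{thm:crit}
Let $K$ be a critical graph of chromatic number $7$.
\begin{itemize}
\item[\rm(i)] {\rm(Dirac \cite{Dirac})} $K$ is $2$-connected and $6$-edge-connected. If $\{u,v\}$ is a vertex cut, then $d(u)+d(v)\ge16$.
\item[\rm(ii)] {\rm(Gallai \cite{Gallai})} If $|V(K)|\le12$, then $K$ is the join of two smaller critical graphs.
\item[\rm(iii)] {\rm(Kostochka and Yancey \cite{KY})} If $K$ is $3$-connected and not complete, then $12|E(K)|\ge40|V(K)|-16$.
\end{itemize}
\end{theorem}

The bound in (iii) is proved in \cite{KY} for all $K$ other than the $7$-Ore graphs, each of which is complete or has a $2$-vertex cut.

\begin{theorem}[Haxell \cite{Haxell}]\label{thm:Haxell}
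If the vertices of a graph of maximum degree at most $d\ge1$ are partitioned into sets of size at least $2d$, then some independent set meets all these sets.
\end{theorem}

\begin{lemma}[Hajnal and Kostochka, see \cite{King}]\label{lem:HK}
In a graph with clique number $\omega>\frac23(\Delta+1)$, every family of maximum cliques with a connected intersection graph has at least $2\omega-\Delta-1$ common vertices.
\end{lemma}

\section{A Borodin--Kostochka theorem for signed graphs}\label{sec:main}

We prove our main result in the following form. The bound in the introduction is the case $k=\max\{\Delta(G)-1,\omega_b(G)\}$.

\begin{theorem}\label{thm:main}
Let $k\ge12$. If $G$ is a simple signed graph with $\Delta(G)\le k+1$ and $\omega_b(G)\le k$, then $\chi(G)\le k$.
\end{theorem}

We begin with three preparatory results. In all of them $k\ge12$ is even, $G$ is a counterexample of minimum order for this $k$, and colours are taken from $M_k$. Given a colouring of $G-W$, the \emph{list} $L(x)$ of $x\in W$ is the set of colours still available at $x$. It has at least $d_W(x)-1$ elements, where $d_W(x)$ counts edges of both signs.

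\begin{lemma}\label{lem:outsider}
Let $F$ be a clique of $\Gamma$ with $m\ge7$ vertices. A vertex $h\notin F$ with at least four neighbours in $F$ has at least $m-1$ neighbours in $F$.
\end{lemma}

\begin{proof}
Suppose not. We work in $G$, switched so that the images of the edges of $\Gamma$ inside $F+h$ are positive. Let $U\subseteq F$ be the set of vertices joined to $h$ by an edge of either sign. Take a colouring $\phi$ of $G-h$, and let $L$ be the lists given by its restriction to $G-F-h$. Choose distinct $\eta_1,\eta_2,\eta_3\in L(h)$. Let $L_i$ be the lists on $F$ obtained by deleting $\sigma(hu)\eta_i$ from $L(u)$ for every $u\in U$. They all have at least $m-2$ colours.

As $F$ cannot be coloured from $L_i$, Hall's theorem gives $S_i\subseteq F$ such that the union $T_i$ of its lists has $|T_i|<|S_i|$. Thus $S_i$ misses at most one vertex of $F$. Some $u_i\in S_i$ has $\gamma_i=\phi(u_i)\notin T_i$, and then $u_i\in U$ and $\gamma_i=\sigma(hu_i)\eta_i$. The vertices $u_i$ are distinct, and so are the colours $\gamma_i$. Let $W_i$ be the set of vertices of $F$ not joined to $h$ by an edge of sign $\sigma(hu_i)$. By assumption $|W_i|\ge2$, and $\gamma_i\notin L(x)$ for all $x\in S_i\cap W_i$.

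If $j\ne i$, $u_j\in S_i$ and $x\in S_i\cap S_j\cap W_j$, then $\gamma_j\in T_i\setminus L_i(x)$. Comparing sizes, we obtain the following.
\begin{itemize}
\item[(*)] \emph{In this situation $S_i=F$, and $j$ is determined by $i$ and $x$.}
\end{itemize}
We may assume that $\sigma(hu_1)=\sigma(hu_2)$; put $W=W_1=W_2$.

Suppose that $W\subseteq S_1\cap S_2$, and pick $x\in W\cap S_3$. The set $S_3$ contains $u_1$ or $u_2$. By (*) it is $F$, so it contains both, which contradicts (*).

Hence, say, $S_1=F-a$ with $a\in W$. Now (*) gives $W\cap S_1\cap S_2=\emptyset$, so $W=\{a,b\}$ and $S_2=F-b$. If $u_3\notin W$, then $W_3=W$, and we pick $x\in W\cap S_3$. Otherwise $W_3\supseteq F\setminus W$, and we pick $x\in S_3\setminus W$. In both cases one of $S_1,S_2$ contains $u_3$ and $x$. By (*) this set is $F$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tips}
Let $C$ be a clique of $\Gamma$ with $|C|\ge6$, let $x,y$ be non-adjacent common neighbours of $C$, and put $D=C+x+y$.
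\begin{itemize}
\item[\rm(i)] For every colouring of $G-D$, the lists on $C$ are equal and have exactly $|C|$ colours.
\item[\rm(ii)] A vertex $w\notin D$ adjacent to some but not all vertices of $C$ has at most two neighbours in $D$.
\item[\rm(iii)] No common neighbour of $C$ outside $D$ is non-adjacent to both $x$ and $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Switch so that the images of the edges of $\Gamma$ in question are positive. Vertices that are non-adjacent in $\Gamma$ may then be joined by a negative edge of $G$, but they can still share a colour, since $0\notin M_k$.

(i) The lists on $C$ have at least $|C|$ colours, and those of $x,y$ have at least $|C|-1$. Suppose that the union of the lists on $C$ has more than $|C|$ colours. If $L(x)$ and $L(y)$ meet, give $x$ and $y$ the same colour and colour $C$ by Hall's theorem. Otherwise $|L(x)\cup L(y)|\ge|C|+4$, and Hall's theorem gives distinct colours to all vertices of $D$. If $x$ and $y$ have received opposite colours, one of them can be changed to an unused colour of its list. In both cases $G$ is coloured, a contradiction.

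(ii) Let $w$ be adjacent to $c\in C$ but not to $c'\in C$, and suppose that it has three neighbours in $D$. Colour $G-D-w$. Then $|L(w)|\ge2$ and $|L(c)|\ge|C|+1$. Give $w$ any colour $\eta\in L(w)$. By (i), $\eta\in L(c)$, and $L(c)-\eta$ equals $L(c')$ or $L(c')\setminus\{-\eta\}$. So $L(c')$ misses $\eta$ and contains every other colour of $L(c)$. This cannot hold for two different $\eta$.

(iii) Let $z$ be such a vertex, colour $G-D-z$, and take $c\in C$. Applying (i) after colouring any one of $x,y,z$, we see that $|L(c)|=|C|+1\ge7$ and that $L(c)$ contains the lists of $x,y,z$. Each of these three lists misses at most two colours of $L(c)$, so they have a common colour. Use it on $x,y,z$ and colour $C$ greedily.
\end{proof}

A \emph{class} is a set $D\subseteq V(\Gamma)$ consisting of a maximal clique $Q$ with $|Q|\ge7$ and of all vertices with at least four neighbours in $Q$.

\begin{proposition}\label{prop:class}
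Every class $D$ is a clique, or a clique minus one edge. We call the ends of the missing edge \emph{tips} and the other vertices the \emph{core}.
\begin{itemize}
\item[\rm(i)] A vertex outside $D$ has at most three neighbours in $D$, and at most two if $D$ has tips.
\item[\rm(ii)] Two distinct classes share at most three vertices, and at most two if one of them has tips.
\item[\rm(iii)] $|D|\le k$.
\end{itemize}
\end{proposition}

\begin{proof}
If $D=Q$, then (i) holds by definition. Otherwise take $h\in D\setminus Q$. By Lemma~\ref{lem:outsider} it misses exactly one vertex $a\in Q$; put $C=Q-a$. Suppose that a vertex $z\notin Q+h$ has three neighbours in $Q+h$. By Lemma~\ref{lem:tips}(ii) it is adjacent to all of $C$, so it is not adjacent to $a$. By Lemma~\ref{lem:tips}(iii) it is adjacent to $h$. Now $a$ and the clique $C+h+z$ contradict Lemma~\ref{lem:outsider}. Hence $D=Q+h$, and (i) holds.

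If the core of a class $D'$ lies in $D$, then (i) gives $D'\subseteq D$ and then $D\subseteq D'$. Otherwise some core vertex of $D'$ lies outside $D$ and is adjacent to all of $D\cap D'$. Thus (ii) follows from (i).

If (iii) fails, then $D$ has tips and a core $C$ of size $k-1$. By Lemma~\ref{lem:tips}(i), each vertex of $C$ has exactly one neighbour outside $D$, and the set $Z$ of these neighbours is monochromatic in every colouring of $G-D$. In particular, $Z$ is independent and contains no two antipodes. By (i), $|Z|\ge6$. Fix $z\in Z$.

Let $z'\in Z-z$ be such that $\bar z'$ is not adjacent to $z$. Add to $G-D$ an edge that lifts to $zz'$. The result is simple, has maximum degree at most $k+1$, and has no $k$-colouring. By minimality it contains a balanced $K_{k+1}$, so $z$ and $z'$ are the tips of a class with $k+1$ vertices. There is at most one such $z'$, because the cores of two such classes would share at least $k-3$ neighbours of $z$.

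Hence $z$ is adjacent to at least four vertices of $\bar Z$. They all have the same colour in a colouring of $G-D$, so at most $k-3$ colours occur on the neighbours of $z$. We can therefore recolour $z$, and $Z$ is no longer monochromatic. This contradiction proves (iii).
\end{proof}

Note that every $K_7$ of $\Gamma$ lies in exactly one class, and that for each class $D$ the set $\bar D$ is a class disjoint from $D$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.} We use induction on $k$. The case $k=12$ is proved in Sections~\ref{sec:states} and~\ref{sec:13}. Let $k\ge13$.

\medskip
Case 1. \emph{$k$ is odd.} Group the cliques of size $k$ in $\Gamma$ into the components of their intersection graph. By Lemma~\ref{lem:HK}, each component has at least $k-2$ common vertices. Its union lies in a closed neighbourhood, so it differs from the antipodal component. Each common vertex has at most two neighbours outside the union.

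Take one component from each antipodal pair, and project its set of common vertices to $G$. By Theorem~\ref{thm:Haxell}, some independent set of $G$ meets all these sets. Extend it to a maximal independent set $I$. Then $\Delta(G-I)\le k$ and $\omega_b(G-I)\le k-1$. Colour $G-I$ from $M_{k-1}$ by induction, and give $I$ the colour $0$.

\medskip
Case 2. \emph{$k$ is even.} Let $G$ be a smallest counterexample. The classes containing a clique of size at least $k-1$ are pairwise disjoint, by Proposition~\ref{prop:class}(ii) and the degree bound. Their cores have at least $k-2\ge12$ vertices, each with at most three neighbours outside its class.

Take one such class from each antipodal pair, project its core to $G$, and split the core into two sets of size at least six. Apply Theorem~\ref{thm:Haxell} to the edges between different cores. We obtain two vertices from each core, and together they induce a matching. Extend this matching to a maximal induced forest $F$. Every other vertex has at least two neighbours in $F$, so $\Delta(G-F)\le k-1$. Every maximal clique of size $k-1$ or $k$ loses two vertices, so $\omega_b(G-F)\le k-2$. Colour $G-F$ from $M_{k-2}$ by induction, and colour the forest $F$ with $\pm k/2$. \hfill$\Box$

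\section{Switchings with few positive edges}\label{sec:states}

From now on $k=12$ and $G$ is a smallest counterexample. Adjacency always refers to $\Gamma$. A class is \emph{large} if it has twelve vertices, and \emph{small} otherwise. A large class meets no other class, since a common vertex would have degree at least $15$ by Proposition~\ref{prop:class}(ii).

A \emph{pack} is a $K_6$ contained in a class. A \emph{pack tree} is obtained from disjoint packs by adding edges between them so that contracting the packs gives a tree without parallel edges. Pack trees are $6$-colourable. For $Y\subseteq V(\Gamma)$, let $f(Y)$ be the number of edges of $Y$ plus the number of its \emph{tree components}, that is, components which are pack trees. Put $g_Y(x)=f(Y+x)-f(Y-x)$. If $\tau$ is the number of tree components of $Y-x$ adjacent to $x$, then
\begin{equation}\label{eq:g}
g_Y(x)=\begin{cases}6&\text{if $x$ lies in a tree component of $Y+x$,}\\ d_Y(x)-\tau&\text{otherwise.}\end{cases}
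\end{equation}
A vertex of a class has at least five neighbours in each pack of that class. Hence Proposition~\ref{prop:class}(ii) gives:
\begin{equation}\label{eq:one}
\text{if $d_Y(x)\le7$, then $x$ lies in at most one class containing a pack of $Y$.}
\end{equation}

A \emph{state} is a set $X\subseteq V(\Gamma)$ containing no two antipodes and no $K_7$. A vertex of $G$ with no lift in $X$ is \emph{vacant}, and $X$ is \emph{full} if no vertex is vacant. A full state is just the graph of positive edges of a switching of $G$. The \emph{cost} of a state is $f(X)$ plus seven times the number of vacant vertices. A state of minimum cost is \emph{optimal}. A lift $x$ of a vacant vertex is \emph{blocked} if $X+x$ contains a $K_7$. A vertex $x\in X$ with $g_X(x)=7$ is a \emph{release}.

\begin{lemma}\label{lem:basic}
Let $X$ be an optimal state.
\begin{itemize}
\item[\rm(i)] A lift $x$ of a vacant vertex has $6\le d_X(x)\le7$. If it is not blocked, then $X+x$ is optimal and has $x$ as a release.
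\item[\rm(ii)] Every $x\in X$ has $g_X(x)\le7$. If $x$ is a release, then $X-x$ is optimal, $d_X(x)=7$, and $x$ is adjacent to no tree component of $X-x$. Moreover, the neighbours of $\bar x$ in $X$ form a pack, called the \emph{support} of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
A blocked lift has at least six neighbours in $X$. An unblocked lift $x$ has $g_X(x)\ge7$ by optimality, so $d_X(x)\ge7$ by \eqref{eq:g}. As $d_X(x)+d_X(\bar x)\le13$, we get (i). Deleting $x\in X$ changes the cost by $7-g_X(x)$, so (ii) follows from (i) and \eqref{eq:g}.
\end{proof}

\begin{lemma}\label{lem:turn}
Let $X$ be optimal, let $x$ be blocked, and let $F\subseteq X+x$ be a $K_7$ in a class $D$. One of the following holds.
\begin{itemize}
\item[\rm(a)] $X+x-w$ is optimal for every $w\in F-x$. Moreover, $D\cap X=F-x$, and this pack meets no other pack of $X$.
\item[\rm(b)] $d_X(x)=7$, and $X+x-w$ is optimal for some $w\in F-x$ with $d_{X+x}(w)=7$.
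\end{itemize}
\end{lemma}

\begin{proof}
Put $Y=X+x$. For each component $C$ of $Y-F$ adjacent to $F$, let $\varepsilon(C)$ be the number of edges between $C$ and $F$, decreased by one if $C$ is a pack tree. Let $E=\sum\varepsilon(C)$. Call $w\in F$ \emph{exposed} if it has a neighbour in some $C$ with $\varepsilon(C)>0$.

The set $F-w$ lies in a tree component of $Y-w$ exactly when every $C$ adjacent to $F-w$ is a pack tree with a single edge to $F-w$. In that case \eqref{eq:g} gives $g_Y(w)=5+E$. Otherwise $g_Y(w)\ge6$, with equality exactly when $w$ is not exposed.

If $E\le1$, the first case applies to every exposed vertex, and to every vertex of $F$ if $E=0$. So $g_Y$ is constant on $F$. Also, no component of $Y-F$ sends three edges to $F$. Hence $F$ is the only $K_7$ in $Y$, and (a) follows.

If $E\ge2$, every exposed $w$ has $g_Y(w)\ge7$. We find an exposed $w\ne x$ such that $Y-w$ is a state. If $F$ is the only $K_7$ in $Y$, any exposed $w\neq x$ will do, and one exists because $x$ has at most one neighbour in $Y-F$. Otherwise the neighbours of $x$ in $X$ form a $K_7$ minus an edge, and we take any of them that is not an end of the missing edge. Optimality gives $7\le g_Y(w)\le g_Y(x)\le7$. Now (b) follows from \eqref{eq:g} and Lemma~\ref{lem:basic}(i).
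\end{proof}

Passing from $X$ to an optimal state $X+x-w$ is a \emph{turn at $D$}, which \emph{ejects} $w$. By \eqref{eq:one} applied to $X+x$, the vertices $x$ and $w$ lie in no other class containing a pack. So a turn does not change which classes contain a pack. If $d_X(x)=6$, then (a) holds. In particular, a support is the whole intersection of its class with $X$, and it meets no other pack of $X$.

An \emph{obstacle} in a state is a minimal induced subgraph that is not $6$-colourable. By Proposition~\ref{prop:half}, every full state has an obstacle.

\begin{lemma}\label{lem:obstacle}
Let $J$ be an obstacle in an optimal state $X$.
\begin{itemize}
\item[\rm(i)] For $v\in J$, the graph $J-v$ lies in no pack tree avoiding $v$.
\item[\rm(ii)] Every vertex of $J$ has degree $6$ or $7$ in $J$; we call it \emph{low} or \emph{high}, respectively. Every high vertex is a release, and all its neighbours in $X$ lie in $J$.
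\item[\rm(iii)] $J$ is $3$-connected and $6$-edge-connected, and has at least $13$ vertices. If it has $\ell$ low and $h$ high vertices, then $2\ell-h\le8$.
\end{itemize}
\end{lemma}

\begin{proof}
The graph $J$ has a spanning critical subgraph $K\neq K_7$, so it is $2$-connected and $6$-edge-connected. No vertex $v\in J$ lies in a tree component of $X$. Hence $g_X(v)\ge d_J(v)-1$ by \eqref{eq:g}. If $d_J(v)\ge8$, then $v$ is a release with too many neighbours. So $d_J(v)\le7$.

Suppose that $J-v$ lies in a pack tree avoiding $v$ and meets $a$ of its packs. Summing the edge cuts of $J$ at these packs gives $6a\le2(a-1)+7$. Thus $a=1$ and $J=K_7$, a contradiction. This proves (i). It follows that $g_X(v)\ge d_J(v)$, which gives (ii).

By Theorem~\ref{thm:crit}(i), $K$ is $3$-connected. If $K$ were the join of two critical graphs, one of them would be non-complete. That graph has at least two more vertices than its chromatic number, so the vertices of the other would have degree at least $8$. Parts (ii) and (iii) of Theorem~\ref{thm:crit} now give (iii), since $2|E(J)|=6\ell+7h$.
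\end{proof}

A class is \emph{marked} in a state $X$ if it is large or contains a pack of $X$. If $D$ is small and marked, then $\bar D$ is not marked. A vertex $y$ of a marked class $D$ is \emph{private} if no marked class other than $D$ and $\bar D$ contains $y$ or $\bar y$; otherwise it is \emph{shared}. All vertices of large classes are private. Let $i(D)$ and $o(D)$ be the numbers of private vertices of $D$ inside and outside $X$.

A full optimal state is \emph{good} if, among all full optimal states, it has the largest number of marked classes and, subject to this, the least sum of $\max\{o(D)-i(D),0\}$ over the small marked classes.

\begin{lemma}\label{lem:supply}
Good states exist. If $x$ is a release in a good state and $\bar x$ is a private vertex of a marked class $D$, then $i(D)\ge o(D)$.
\end{lemma}

\begin{proof}
Both assertions are proved by moving a vacancy. In Case~I, $X$ is an optimal state with a vacant vertex, which we want to fill. By Lemma~\ref{lem:basic} we may assume that both its lifts are blocked. They are then shared, as no class has thirteen vertices. In Case~II, $X$ arises from a good state by deleting a release $x$ such that $\bar x$ is private in a class $D_0$ with $o(D_0)>i(D_0)$. The class $D_0$ is small, since otherwise $i(D_0)=o(D_0)=6$. So deleting $x$ does not change the marked classes.

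Consider all sequences of turns that move this vacancy and eject only shared vertices. They preserve the marked classes and the numbers $i(D),o(D)$ for $D\ne D_0$. Suppose that some sequence reaches one of the following situations.
\begin{itemize}
\item[($\alpha$)] An ejected vertex has an unblocked antipode.
\item[($\beta$)] Alternative (a) of Lemma~\ref{lem:turn} holds at a class $D\ne D_0$ with $i(D)\ge o(D)+2$.
\end{itemize}
In ($\alpha$) insert that antipode. In ($\beta$) eject a private vertex and insert its antipode, which is unblocked because it lies in no marked class. This fills the vacancy and loses no marked class, as required in Case~I. In Case~II the marked classes stay the same by maximality. The term of $D_0$ in our sum decreases and no term increases, a contradiction.

Assume, then, that neither situation occurs. Let $H$ be the set of both lifts of all vertices that are the moving vacancy at some time, except the initial one in Case~II. Each vertex of $H$ is blocked whenever it is a lift of the vacancy. It is therefore shared, and by \eqref{eq:one} it lies in exactly one marked class, which is small. Put
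$$s(D)=|H\cap D\cap X|-|(H\cap D)\setminus X|,\qquad n(D)=|D|-6\le5 .$$
The sum of $s(D)$ over the marked classes is $-2$ in Case~I and $0$ in Case~II. For $D\ne D_0$, the turns do not change $s(D)$.

Suppose that alternative (a) holds at $D$ in some state that we reach; for $D_0$ use the initial state. Then all shared vertices of $D$ in that state lie in $H$, so
\begin{equation}\label{eq:s}
s(D)\ge6-n(D)+o(D)-i(D).
\end{equation}
This is at least $7-n(D)$ for $D=D_0$, and at least $5-n(D)\ge0$ otherwise.

Let $D$ be any other marked class meeting $H$. Consider a turn of type (b) at $D$, in which $y$ enters and $w$ is ejected. At the respective vacancies, $\bar y$ and $\bar w$ have exactly six neighbours in the state. They are therefore blocked, so $w$ is shared and belongs to $H$. Let $z\ne y$ be a vertex of $H\cap D$ outside the state. Then $\bar z$ is in the state.

We claim that $z$ is adjacent to both $y$ and $w$. Otherwise $z$ and one of $y,w$ are the tips of $D$. Take the state in which that tip is present and the other vertex $u\in\{y,w\}$ is a lift of the vacancy. The vertex $\bar z$ is one of the six neighbours of $\bar u$, so it can be ejected. Then $z$ must be blocked, by \eqref{eq:one} within $D$. This is impossible, because the state contains the other tip and hence at most five core vertices of $D$.

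Thus $\bar z$ lies in both the packs that block $\bar y$ and $\bar w$, and these packs coincide by Lemma~\ref{lem:turn}(a). So $\bar y,\bar w,\bar z$ lie in one class $D'$, to which \eqref{eq:s} applies. By Proposition~\ref{prop:class}(ii) there is at most one such $z$. Hence $s(D)\ge0$ if there is none, and $s(D)\ge-1$ otherwise. In the latter case we assign $D$ to $D'$. Here $|D|\ge8$, so the degree bound at $y$ gives $|D'|\le9$.

The triples of the classes assigned to $D'$ are disjoint, so there are at most three of them. If there is at least one, then $n(D')\le3$. So $s(D')\ge2$, and $s(D')\ge4$ if $D'=D_0$. If there are three, then $D'$ has no private vertex, and \eqref{eq:s} gives $s(D')\ge3$. Thus the sum of all $s(D)$ is non-negative, and it is positive in Case~II. This is a contradiction.
\end{proof}

Let $X$ be a good state. A \emph{cell of the first kind} is the set of private vertices of a marked class $D$. A \emph{cell of the second kind} is a set $D\cap\bar D'$ of three vertices, exactly one of which is in $X$, where $D$ and $D'$ are small marked classes. In both cases $D$ is the \emph{class of the cell}.

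A release $x$ \emph{belongs} to a cell $P$ if $\bar x\in P$. By \eqref{eq:one}, it belongs to at most one cell, and its support is then $D\cap X$. The vertices of $P\cap X$ are its \emph{partners}. To \emph{swap} $x$ with a partner $y$ is to replace $x,y$ by $\bar x,\bar y$.

\begin{lemma}\label{lem:swap}
A swap gives a good state with the same marked classes, the same cells and the same numbers $|P\cap X|$. In the new state $\bar y$ is a release. The partner $y$ has no neighbour in $X$ outside the support. If $D$ is large, then $D\cap X$ is a component of $X$, and $D$ meets the state in a component after any sequence of swaps.
\end{lemma}

\begin{proof}
Delete $x$ and make the turn that inserts $\bar x$ and ejects $y$. We check that $\bar y$ is unblocked. For a cell of the first kind, the only marked class that can contain $\bar y$ is $\bar D$, and it has at most five vertices left in the state. For the second kind, $D'$ is a clique by Proposition~\ref{prop:class}(ii), and it has exactly five vertices left. They are among the at most seven neighbours of $\bar y$. A blocking $K_7$ would therefore lie in $D'$, which is impossible.

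Insert $\bar y$, which becomes a release by Lemma~\ref{lem:basic}. Now $y$ has exactly six neighbours in the state, namely $\bar x$ and five vertices of the support. By \eqref{eq:one}, the four moved vertices lie in no marked classes other than $D$ and $\bar D$, or $D$ and $D'$, respectively. So no marked class is lost, none is gained by maximality, and all the counts are preserved.

If $D$ is large, every vertex of the support is a partner, so $D\cap X$ is a tree component. In any later swap the antipode of the swapped release is adjacent only to its support, and the new release is adjacent to no tree component. So this property persists.
\end{proof}

In particular, for a large class $D$, at most one of the cells $D$ and $\bar D$ ever has a release during a sequence of swaps.

\section{Signed graphs of maximum degree thirteen}\label{sec:13}

We now choose a good state without an obstacle. This takes two rounds of swaps. In each round some vertices are fixed in pairs, and one vertex of each pair \emph{stays} while the other \emph{leaves}.

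Start the first round with any good state and no \emph{frozen} vertices. A \emph{future} is a state reachable from the current one by swaps that move no frozen vertex. A release is \emph{active} if it is not frozen and belongs to a cell $P$ in which fewer than $|P\cap X|$ vertices have stayed. A \emph{conflict} is a pair of active releases in a future which either are adjacent and have supports in different classes, or are non-adjacent and belong to the same cell.

To resolve a conflict $x,z$, pass to that future and swap $z$ with an unfrozen partner. Then freeze $x$ and $\bar z$, and record that $x$ has stayed in its cell and that $z$ has left its cell. The vertex $x$ is never a release again. Indeed, in the first type of conflict $\bar x$ keeps the neighbour $\bar z$ outside its class. In the second type $\bar x$ and $\bar z$ are the tips of their class, so $\bar x$ misses a vertex of what would be the support. The \emph{excess} of a cell is the number of vertices that have left it minus the number that have stayed.

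\begin{lemma}\label{lem:round1}
Conflicts can be resolved until none remains, in such a way that every cell has excess at most $1$.
\end{lemma}

\begin{proof}
We maintain the additional condition that at most one cell of excess $1$ is involved in a conflict. If there is such a cell, choose a conflict in which $x$ belongs to it. Otherwise choose any conflict.

If $z$ belongs to a different cell than $x$, that cell has excess at most $0$. Since $z$ is active, it has an unfrozen partner. After the resolution the cell of $x$ has excess at most $0$, and the cell of $z$ has excess at most $1$.

If $x$ and $z$ belong to the same cell, it is of the first kind, with class $D$ say. At most $o(D)-2$ vertices have stayed in it, so at most $o(D)-1<i(D)$ have left, by Lemma~\ref{lem:supply}. Again $z$ has an unfrozen partner, and the excess does not change.

No resolution creates a conflict, since the futures and the active releases only become fewer. So the condition is maintained, and the process ends.
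\end{proof}

Call the futures at the end of this process \emph{admissible}. A release is \emph{free} if it lies in no small marked class.

\begin{lemma}\label{lem:adm}
The following hold in every admissible state $X$.
\begin{itemize}
\item[\rm(i)] The free releases are exactly the releases that belong to cells of the first kind, and they are active. Two of them are adjacent if and only if they belong to the same cell.
\item[\rm(ii)] A small marked class $D'$ contains at most two releases. If it contains two, then it has no tips and both releases are active.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A release $x$ is free exactly when $\bar x$ is private, by \eqref{eq:one}. A free release is not frozen. Indeed, a vertex that stayed is not a release, and the antipode of one that left lies in a small marked class or in a component of order six. Fewer than $o(D)\le i(D)$ vertices have stayed in its cell, so it is active. The last assertion holds because there is no conflict.

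(ii) Some $c\in D'\setminus X$ is adjacent to all of $D'\cap X$. For this take a core vertex outside $X$, or a tip if the whole core is in $X$. The vertex $\bar c\in X$ lies in the support of every release in $D'$. So these supports coincide; let $D$ be their class. The set $\bar D\cap D'$ contains $c$ and all these releases. By Proposition~\ref{prop:class}(ii) there are at most two releases. If there are two, neither class has tips and $D\cap\bar D'$ is a cell of the second kind. Neither release has stayed, so both are active.
\end{proof}

In the second round we swap only certain free releases. The next two lemmas show that this destroys no other free release.

\begin{lemma}\label{lem:notree}
Let $J$ be an obstacle in an admissible state $X$. Let $x\in J$ be a free release whose cell, with class $D$, has at least three releases. Let $X'$ arise by swapping $x$ with a partner $y$, and let $v\in X-x-y$. If $x$ is high or $v\notin\bar D$, then $J-x-v$ lies in a component of $X'-v$ that is not a pack tree.
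\end{lemma}

\begin{proof}
The vertex $y$ has only five neighbours in $X$, so $y\notin J$. As $J$ is $3$-connected, $J-x-v$ lies in one component $T$ of $X'-v$. At most one neighbour of $x$ in $X$ lies outside $J$, and none does if $x$ is high. Hence $J-x-v$ contains another release $x'$ of the same cell.

Suppose that $T$ is a pack tree, and let $R$ be its pack containing $x'$. Since $x'$ is free, $D$ is large and $R=\bar D\cap X'$. In particular $v\notin\bar D$. As $\bar y\in R\setminus J$, the number $s=|R\cap J|$ is between $1$ and $5$. Let $j$ and $b$ be the numbers of edges of $J$ from $R$ to $v$ and to the other packs of $T$. Then $j\le3$ by Proposition~\ref{prop:class}(i). Counting degrees in $R\cap J$ gives $j+b\ge s(6-s)\ge5$.

Each of the $b$ edges leads to a different branch of $T$. Since $J$ is $6$-edge-connected, each such branch sends at least five edges of $J$ to $\{x,v\}$. The vertex $x$ has at most three neighbours in $X\setminus\bar D$. Therefore
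$$5(5-j)\le5b\le3+(7-j),$$
which is false for $j\le3$.
\end{proof}

\begin{lemma}\label{lem:persist}
In the situation of Lemma~\ref{lem:notree}, let $x$ be high. Then every free release $v\ne x$ of $X$ is a release of $X'$.
\end{lemma}

\begin{proof}
The vertex $v$ is not in the support of $x$, so it is not adjacent to $y$. If $v$ is adjacent to $x$, it has the same support, so it is adjacent to $\bar y$. Thus $d_{X'}(v)\ge7$.

Let $C$ be a component of $X'-v$ adjacent to $v$. All neighbours of $x$ in $X$ lie in $J$, and $\bar y$ is adjacent to all the other releases of its cell. So if $C$ contains $\bar y$ or a neighbour of $x$, it contains $J-x-v$ and is not a pack tree. Otherwise $C$ is a component of $X-v$, up to replacing $y$ by $\bar x$ in the support. It is then not a pack tree because $v$ is a release of $X$.

It follows that $v$ does not lie in a tree component of $X'$, where two of its edges would lead to tree components of $X'-v$. By \eqref{eq:g}, $g_{X'}(v)\ge7$.
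\end{proof}

The high vertices of an obstacle that are free releases will be called \emph{free high vertices}. By Lemma~\ref{lem:adm}(i), those belonging to one cell form a clique, which we call a \emph{group}, and there are no edges between different groups. If the cell has class $D$, the group lies in $\bar D$, and we call $\bar D$ its \emph{home}. A group is \emph{rich} if it has at least three vertices, and \emph{poor} otherwise.

\begin{proposition}\label{prop:private}
There is an admissible state with the following property. In every obstacle $J$, a vertex $w\in J$ that lies in no small marked class has at most one neighbour in a rich group whose home does not contain $w$.
\end{proposition}

\begin{proof}
We fix further vertices, called \emph{pinned}. A \emph{move} is a swap of a free high vertex of some obstacle whose cell has at least three releases, where neither swapped vertex is frozen or pinned. A \emph{continuation} is a state reachable from the current one by moves. By Lemmas~\ref{lem:swap} and~\ref{lem:persist}, moves never decrease the number of releases of a cell of the first kind.

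A \emph{clash} consists of an obstacle $J$ in a continuation and vertices $x,z,w\in J$ with the following properties. The vertices $x,z$ are distinct unpinned free high vertices, and the cell of each has at least three unpinned releases. The vertex $w$ is adjacent to both, and lies neither in their homes nor in a small marked class. To resolve the clash, pass to that continuation, swap $z$ by a move, and pin $x$ and $\bar z$. As before, $x$ stays and $z$ leaves.

Define the second excess of a cell by counting pinned vertices only, and choose clashes as in Lemma~\ref{lem:round1}. This keeps every second excess at most $1$. The required move is always available. Indeed, at most $o(D)-3$ vertices have stayed in the cell of $z$ in the two rounds together, so at most $o(D)-1<i(D)$ have left. We thus reach a state with no clash.

We claim that once the clash $x,z,w$ has been resolved, $w$ lies in no obstacle of any continuation. Suppose that $w$ lies in an obstacle $J'$ of a continuation $X$, and let $D$ be the class of the cell of $z$. This cell still has at least three releases. The vertex $w$ has at most three neighbours in $\bar D$, one of which is $z\notin X$. Hence some release $u$ of the cell is not adjacent to $w$. Swap $u$ with $\bar z$, which is pinned but not frozen. We obtain an admissible state $X'$ in which $z$ is a release.

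The graph $J'-u-w$ contains at least six neighbours of $w$ and lies in a component $C$ of $X'-w$. This component is not a pack tree, by Lemma~\ref{lem:notree} if $u\in J'$ and by Lemma~\ref{lem:obstacle}(i) otherwise. Since $w$ has six neighbours in $C$, it does not lie in a tree component of $X'$.

Suppose that $z$ lies in a tree component of $X'-w$ whose only edge to $w$ is $zw$. Besides $w$ and five neighbours in its pack, $z$ has a seventh neighbour. That neighbour lies in a tree component of $X'-z$, contrary to Lemma~\ref{lem:basic}(ii). So this does not happen, and \eqref{eq:g} gives $g_{X'}(w)\ge7$. Thus $w$ is a free release adjacent to $z$, although $w\notin\bar D$. This contradicts Lemma~\ref{lem:adm}(i) and proves the claim.

Consequently $x$ is never high again. For if it were, $w$ could not be in the state, by Lemma~\ref{lem:obstacle}(ii) and the claim; but then $\bar w$ would be a neighbour of $\bar x$ outside the support. The other pinned vertices are not free releases. So in the final state no free high vertex is pinned, and the absence of clashes gives the proposition.
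\end{proof}

We can now finish the proof of the main theorem.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main} for $k=12$.} Let $X$ be the state given by Proposition~\ref{prop:private}, and let $J$ be an obstacle in it. We first note the following.
\begin{itemize}
\item[(**)] \emph{If a pack $A\subseteq X$ of a small class meets $J$, then $A\subseteq J$.}
\end{itemize}
Suppose not. If $|A\cap J|\ge3$, then every $u\in A\cap J$ has at least seven neighbours in the component of $X-u$ containing $J-u$. All these vertices $u$ are releases, contrary to Lemma~\ref{lem:adm}(ii). If $|A\cap J|\le2$, then $u\in A\cap J$ has at least five neighbours in $J\setminus A$ and five in $A$. So $g_X(u)\ge9$, which is impossible.

For each small marked class containing a high vertex, choose a pack of $X$ in it that contains all its high vertices. This is possible by Lemma~\ref{lem:adm}(ii). We call these packs \emph{gadgets}. They lie in $J$ by (**), and they are disjoint by \eqref{eq:one}. Every high vertex is free or lies in a gadget. A low vertex outside the gadgets is \emph{ordinary}.

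Give every low vertex the charge $2$ and every high vertex the charge $-1$. By Lemma~\ref{lem:obstacle}(iii), the total charge is at most $8$. Each vertex $w\in J$ that is not a free high vertex now pays
\begin{itemize}
\item $\frac16$ to each neighbour in a poor group, and
\item $\frac12$ to each neighbour in a rich group whose home does not contain $w$.
\end{itemize}
The final charges are as follows.

A vertex of a poor group receives at least six payments, so its charge is non-negative. Let a rich group have a home with $m$ vertices in $X$; note that $m\le6$. Each vertex of the group receives at least $8-m$ payments, so its charge is at least $(6-m)/2\ge0$.

An ordinary vertex pays $\frac12$ at most once. This follows from (**) if it lies in a small marked class, and from Proposition~\ref{prop:private} otherwise. So it keeps at least $\frac23$, and at least $1$ if it never pays $\frac12$.

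Let a gadget pay $\frac12$ exactly $j$ times. If it has one high vertex, it starts with $9$ and has seven outgoing edges, so it keeps at least $\frac{47}6-\frac j3$, where $j\le7$. If it has two, it starts with $6$ and has eight outgoing edges, so it keeps at least $\frac{14}3-\frac j3$. In this case $j\le4$, because its high vertices are active and therefore lie in the home of every group adjacent to them. In both cases the gadget keeps at least $\frac23j+\frac23$.

\medskip
Case 1. \emph{There is a rich group.} Let it have $p$ vertices, let $B$ be its home, and put $m=|B\cap X|$. The group contains a core vertex of $B$, so $B\cap X\subseteq J$. Each payment to the group accounts for $\frac23$ of the final charge of the paying vertex or gadget. Together with the charge of the group itself, this accounts for at least
$$p\Bigl(\tfrac23(8-m)+\tfrac12(6-m)\Bigr).$$
This exceeds $8$ if $m\le4$, or if $m=5$ and $p\ge4$. If $m=5$ and $p=3$, it equals $\frac{15}2$. A further vertex of $B\cap X$ is then ordinary or lies in a gadget, which adds at least $\frac23$, and again the total exceeds $8$.

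Hence $m=6$, and $B$ is large. The $6-p$ remaining vertices of $B\cap X$ are ordinary. Each has at least four neighbours in $B$, which it does not pay, so it keeps at least $\frac43$. The total is thus at least $\frac43p+\frac43(6-p)=8$, and equality must hold. So there is no gadget, and every low vertex outside $B$ has one neighbour in our group and five neighbours in poor groups.

A second rich group would need at least six payments, and at most three low vertices are left to make them. So there is no second rich group. A low vertex in $B$ would then keep at least $\frac53$, and therefore $p=6$. Colour our group with six colours, and colour the poor groups with $1$ and $2$. The low vertices are independent and each sees at most three colours. So $J$ is $6$-colourable, a contradiction.

\medskip
Case 2. \emph{All groups are poor.} Every gadget keeps at least $\frac{14}3$ and every ordinary vertex keeps at least $1$. Suppose that there is a gadget. Then it is the only one, and there are at most three ordinary vertices. If there are $s$ free high vertices, counting their payments gives $6s\le8+3s$, so $s\le2$. Thus $J$ has at most $11$ vertices, contrary to Lemma~\ref{lem:obstacle}(iii).

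So there is no gadget, and all high vertices can be coloured with $1$ and $2$. The low vertices cannot be coloured with the other four colours, so they contain a subgraph of minimum degree at least $4$. This subgraph has at least five vertices, and each keeps at least $\frac53$. The total charge is then at least $\frac{25}3>8$. This contradiction completes the proof. \hfill$\Box$

\medskip
The bound $k\ge12$ in Theorem~\ref{thm:main} cannot be lowered to $k\ge7$. Catlin's graph \cite{Catlin}, a $5$-circuit with every vertex blown up to a triangle, has $\Delta=\chi=8$ and $\omega_b=6$ when all its edges are positive. Our proof does not cover $8\le k\le11$, mainly because the final count loses its slack when packs have fewer than six vertices. We expect the theorem to hold in these four cases as well.

\begin{conjecture}
Every simple signed graph $G$ with $\Delta(G)\ge9$ satisfies $\chi(G)\le\max\{\Delta(G)-1,\omega_b(G)\}$.
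\end{conjecture}

\end{document}
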